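\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Agg}{\mathfrak{A}}
\newcommand{\agg}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{Positive Topological Field Theory, Fold Loops, and the Orders of Exotic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R56, 57R45, 57R60, 55Q45.}
\keywords{Topological field theories, fold maps, homotopy spheres, Adams filtration, primes in linear forms.}

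\begin{abstract}
The aggregate invariant of Banagl's positive topological field theory separates exotic spheres from the standard sphere. It is governed by the least number of singular loops of a fold map on a cobordism between the two. We prove that every natural number occurs as this loop number, and thus determine the set of all values of the invariant. More precisely, for every $k$ we find, in infinitely many dimensions, a cyclic group of homotopy spheres of order $p_1\cdots p_k$ on which the loop number of a sphere equals the number of prime factors of its order. The same formula holds for all homotopy spheres of dimension $10$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{banagl}, Banagl constructed a positive topological field theory whose fields are fold maps from cobordisms to the plane. From its state sums he derived the \emph{aggregate invariant} $\Agg(\Sigma)$ of a homotopy sphere $\Sigma$ of dimension $n\geq 5$. This is a power series in a variable $q$ that keeps track of closed fold lines, or \emph{loops}. His main theorem on exotic spheres states that $\Agg(\Sigma)$ is a multiple of $q$ when $\Sigma$ is exotic, and hence differs from $\Agg(S^n)$. It leaves open whether $\Agg$ does more than answer the question ``exotic or not''. (He also shows how to test $\Sigma$ against any other fixed sphere, but the invariant has to be changed for each test.) The present paper determines all values that $\Agg$ takes.

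Let $\agg(\Sigma)$ be the least number of loops of a field contributing to $\Agg(\Sigma)$. Then
\[ \Agg(\Sigma)=q^{\agg(\Sigma)}\,\Agg(S^n), \]
and $\Agg(S^n)$ does not depend on $n$ (Proposition \ref{prop.shape}). In these terms, Banagl's theorem says that $\agg(\Sigma)\geq 1$ for exotic $\Sigma$. Our main result is Theorem \ref{thm.main}: \emph{For every $k\geq1$ there are infinitely many $n$ such that the group $\Theta_n$ of homotopy $n$-spheres contains a cyclic subgroup $G$, of order a product of $k$ distinct primes, with}
\begin{equation}\label{equ.main}
\agg(\Sigma)=\#\{\,p \text{ prime} \mid p \text{ divides } \ord\Sigma\,\}
\qquad\text{for all } \Sigma\in G.
\end{equation}
Consequently, the values of the aggregate invariant are exactly the series $q^k\,\Agg(S^n)$, $k\in\nat$, and arbitrarily many of them are taken in a single dimension (Corollary \ref{cor.range}). The phenomenon is already visible in dimension $10$, where (\ref{equ.main}) holds on the entire group $\Theta_{10}\cong\intg/6$ (Theorem \ref{thm.ten}). The proof also gives a statement that does not involve field theory: there are exotic spheres all of whose oriented null-cobordisms have cohomology in at least $k$ different degrees below the middle dimension (Corollary \ref{cor.width}).

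The closest earlier work is that of Wrazidlo \cite{wthesis}, \cite{wsurvey}, \cite{wconstrained}, to whom the reduction of $\Agg$ to a loop number goes back. He related constraints on fold indices to the connectivity of cobordisms and computed $\Agg$ on certain exotic spheres, among them Kervaire spheres. M\"uller and Wrazidlo \cite{mw} refined the theory by recording the indices of the fold lines. We are not aware of an earlier lower bound for $\agg$ beyond Banagl's, which rests on Saeki's work on special generic functions \cite{saeki02}. For the rather different behavior of functorial field theories on exotic spheres, see \cite{grw}.

Our method is to let different primes force different loops. Cohomology of a cobordism in degree $d$ requires a loop of index $d-1$ or $d$ (Section \ref{sec.loops}). If a large prime $p$ divides the order of $\Sigma$ in the cokernel of the $J$-homomorphism, then every oriented null-cobordism has cohomology in a degree which is a multiple of $2p-2$ and at most $9n/p$ (Section \ref{sec.thom}). Here we adapt the strategy of Stolz \cite{stolz} and Burklund--Hahn--Senger \cite{bhs1}, \cite{bhs2}, who play a lower bound for Adams filtration against a vanishing line. It remains to find dimensions in which many primes occur, and occur in such a way that no degree serves two of them. We obtain these from Toda's elements $\alpha_1\beta_1^i\beta_j$, a cubic identity, and the Maynard--Tao theorem on prime values of linear forms (Section \ref{sec.primes}). For the matching upper bound, we show in Section \ref{sec.twists} that the classical bilinear constructions of exotic spheres can be carried out with a single loop.

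We do not compute $\agg(\Sigma)$ for every $\Sigma$, nor do we determine how fast its maximum on $\Theta_n$ can grow with $n$.

\medskip
\textbf{General Notation.}
Manifolds are smooth, homotopy spheres are oriented, and $n\geq5$. We identify $\real^2$ with $\mathbb{C}$, and $\nat$ contains $0$. The $n$-th stable stem is $\pi_n^s$. A stable framing of $\Sigma\in\Theta_n$ defines an element of $\pi^s_n$, and these elements form a coset $[\Sigma]\in\coker J_n$. The map $\Sigma\mapsto[\Sigma]$ is a homomorphism, injective for even $n$ \cite{km}. Since the letter $q$ is taken, we write $\delta=2p-2$ when an odd prime $p$ is understood.

\section{Fold Maps and the Aggregate Invariant}\label{sec.aggregate}

This section recalls the invariant and reduces it to a number. We include proofs, but claim no novelty; compare \cite{wthesis}.

A smooth map $F:W^{n+1}\to\real^2$ is a \emph{fold map} if near each singular point it has, in suitable coordinates, the form
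\begin{equation}\label{equ.fold}
(t,x)\mapsto (t,\,-x_1^2-\dots-x_i^2+x_{i+1}^2+\dots+x_n^2).
\end{equation}
The singular set $S(F)$ is a $1$-manifold on which $F$ is an immersion. The \emph{reduced index} $\min(i,n-i)$ is constant on each component. Components of reduced index $0$ are called \emph{definite}, and closed components are called \emph{loops}. Fix a Morse function $f_S$ on $S^n$ with two critical points.

\begin{defn}
An \emph{admissible pair} $(W,F)$ for $\Sigma\in\Theta_n$ consists of a compact oriented cobordism $W$ from $S^n$ to $\Sigma$, not necessarily connected, and a fold map $F:W\to\real^2$ which on collars $[0,\epsilon]\times S^n$ and $[1-\epsilon,1]\times\Sigma$ is given by
\[ F(t,x)=(\xi_0(t),f_S(x))\quad\text{and}\quad F(t,x)=(\xi_1(t),f_\Sigma(x)), \]
respectively. Here $\xi_0',\xi_1'>0$, and $f_\Sigma$ is some Morse function with two critical points. The \emph{loop number} $\agg(\Sigma)$ is the least number of loops in an admissible pair for $\Sigma$.
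\end{defn}

Admissible pairs always exist. Indeed, by Ikegami \cite{ikegami}, the oriented fold cobordism class of a Morse function is determined by the oriented cobordism class of its domain, the rational Betti numbers, and the numbers of critical points of each index. These data agree for $f_S$ and $f_\Sigma$.

Besides its loops, $S(F)$ consists of two definite arcs, which join the four critical points of $f_S$ and $f_\Sigma$ in one of three patterns. In pattern $y_1$, minimum is joined to minimum and maximum to maximum. In pattern $y_2$, each minimum is joined to the maximum at the other end. In pattern $y_3$, each arc returns to the boundary component where it began. We use the same letters for the linear maps that represent these patterns in \cite{banagl}.

The cobordisms of \cite{banagl} are embedded in a Euclidean slab and so carry a time function $\omega:W\to[0,1]$. The fields entering $\Agg(\Sigma)$ are the admissible pairs for which $\xi_0$ maps an initial part of the collar onto $[0,1]$, and for which $\operatorname{Im}F$ is injective on $S(F)\cap\omega^{-1}(t)$ for a residual set of times $t$. By \cite[Section 10]{banagl}, $\Agg(\Sigma)$ lies in the free semimodule on $y_1,y_2,y_3$ over the Boolean power series semiring $\mathbb{B}[[q]]$. The coefficient of $y_\nu\otimes q^k$ is $1$ precisely if some field has pattern $y_\nu$ and $k$ loops.

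\begin{lemma}\label{lem.field}
Every admissible pair can be turned into a field with the same pattern and the same number of loops.
\end{lemma}
\begin{proof}
The condition on $\xi_0$ is met by lengthening and reparametrizing the collar and translating $F$ horizontally. Embed $W$ so that $\omega$ is a Morse function which extends the collar coordinates and has values in $(\epsilon,1-\epsilon)$ off the collars. Consider pairs of distinct $\omega$-regular points $x,x'$ off the collars with
\[ x,x'\in S(F),\qquad \omega(x)=\omega(x'),\qquad \operatorname{Im}F(x)=\operatorname{Im}F(x'). \]
These conditions have codimension $n+n+1+1=\dim (W\times W)$. By multijet transversality, after a small perturbation of $F$ off the collars there are only countably many such pairs. Injectivity then fails for only countably many $t$. A small perturbation of a fold map is a fold map with isotopic singular set.
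\end{proof}

\begin{prop}\label{prop.shape}
For every $\Sigma\in\Theta_n$,
\[ \Agg(\Sigma)=(y_1+y_3)\otimes q^{\agg(\Sigma)}(1+q+q^2+\cdots). \]
In particular, $\Agg(\Sigma)=q^{\agg(\Sigma)}\Agg(S^n)$.
\end{prop}
\begin{proof}
Orient each definite fold line so that the image of its neighborhood lies to the left. In the collars, the lines of minima then run towards increasing $t$ and the lines of maxima towards decreasing $t$. The arc leaving the minimum of $f_S$ must therefore end at the maximum of $f_S$ or at the minimum of $f_\Sigma$. This excludes $y_2$.

The other two patterns are interchanged by a connected sum along definite folds, as in \cite{saeki93}. Choose a point on each arc, with normal form $(t,x)\mapsto(t,|x|^2)$, and remove small round balls about them. Each new boundary sphere maps onto a plane arc by a height function. Join these two plane arcs by an immersed band, and insert a tube $[0,1]\times S^n$ that maps to the band by the product of the identity and the height function. Using a reflection in $x$ if necessary, we keep the cobordism oriented. The two singular arcs are cut and reconnected compatibly with their orientations. This interchanges $y_1$ and $y_3$ and creates no loop.

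Finally, disjoint union with the standard projection $S^{n+1}\to\real^2$ adds one loop. The formula now follows from Lemma \ref{lem.field}, and the cylinder shows that $\agg(S^n)=0$.
\end{proof}

\section{Loops and Cohomology}\label{sec.loops}

We use the familiar device of composing a fold map with a linear projection.

\begin{lemma}\label{lem.morse}
Let $(W,F)$ be an admissible pair and $2\leq d\leq n/2$. If $H^d(W;\Fp)\neq0$ for some prime $p$, then $F$ has a loop of reduced index $d-1$ or $d$.
\end{lemma}
\begin{proof}
Let $\chi$ be a function which vanishes near $\partial W$ and equals $1$ off the collars. Put $h=\operatorname{Re}F+c\chi\operatorname{Im}F$. For small $c$, we have $\partial h/\partial t>0$ on the collars. Off the collars, $h$ is a linear form composed with $F$, so its critical points lie on $S(F)$. As $F|_{S(F)}$ is an immersion, Sard's theorem lets us choose $c$ so that $h|_{S(F)}$ is Morse.

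At a critical point, in the coordinates (\ref{equ.fold}), the Hessian of $h$ is the direct sum of the Hessian of $h|_{S(F)}$ and a nonzero multiple of the quadratic form in (\ref{equ.fold}). Thus $h$ is Morse, and a critical point on a fold line of reduced index $j$ has index $j$, $j+1$, $n-j$ or $n-j+1$.

By adding a nondecreasing function of $t$ on each collar, we arrange that $h$ attains its minimum exactly on $S^n$ and its maximum exactly on $\Sigma$. Since $H^d(W,S^n;\Fp)\cong H^d(W;\Fp)\neq0$, there is a critical point of index $d$. From $j,d\leq n/2$ we get $j\in\{d-1,d\}$. In particular $j\geq1$, so this fold line is not one of the two arcs.
\end{proof}

For distinct even $d$, the sets $\{d-1,d\}$ are disjoint. Capping off $S^n$ by a disc does not change the cohomology in the degrees concerned. Hence:

\begin{cor}\label{cor.lower}
Suppose that for every compact oriented manifold $V$ with $\partial V=\Sigma$ there are at least $k$ even degrees $d\in[2,n/2]$ such that $H^d(V;\Fp)\neq0$ for some prime $p$, which may depend on $d$. Then $\agg(\Sigma)\geq k$.
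\end{cor}

\section{Elementary Twists}\label{sec.twists}

We turn to upper bounds. An orientation preserving diffeomorphism $\psi$ of $S^{n-1}$ defines the twisted sphere $\Sigma_\psi=D^n\cup_\psi D^n$, and $\psi\mapsto\Sigma_\psi$ is a homomorphism to $\Theta_n$.

\begin{defn}
We call $\psi$ an \emph{elementary twist} if, for some $2\leq r\leq n-2$, there is an embedding $\iota:S^{r-1}\times\real^{n-r}\to S^{n-1}$ such that $\psi$ is the identity off the image of $\iota$ and
\[ \psi\,\iota(u,y)=\iota(\rho(y)u,\phi(y)). \]
Here $\rho:\real^{n-r}\to SO(r)$ is smooth, $\phi$ is a diffeomorphism of $\real^{n-r}$ with $|\phi(y)|=|y|$, and $\rho(y)=1$, $\phi(y)=y$ outside a compact set.
\end{defn}

All integer powers of an elementary twist are elementary twists. The local model in the next proof is a round fold map in the sense of Kitazawa \cite{kitazawa}.

\begin{prop}\label{prop.upper}
If $\psi_1,\dots,\psi_k$ are elementary twists, then
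\[ \agg(\Sigma_{\psi_1}\#\cdots\#\Sigma_{\psi_k})\leq k. \]
\end{prop}
\begin{proof}
Consider first a single elementary twist $\psi$. After rescaling, $\rho$ and $\phi$ are trivial for $|y|\geq\frac12$. Let $C^n$ be the trace of the surgery on $\iota$. It is an oriented cobordism from $S^{n-1}$ to a closed manifold $N$, and has a Morse function $g:C\to[-1,1]$ with one critical point. In the standard construction \cite[Theorem 3.12]{milnorh}, $C$ contains the open subset
\[ L=\{(x,y)\in\real^r\times\real^{n-r}\mid -1\leq|y|^2-|x|^2\leq1,\ |x||y|<\sinh1\cosh1\}, \]
on which $g=|y|^2-|x|^2$. We identify the part of $L$ where $g=-1$ with a subset of $S^{n-1}$ by $(x,y)\mapsto\iota(x/|x|,y)$.

The map $\Phi(x,y)=(\rho(y)x,\phi(y))$ preserves $|x|$ and $|y|$ and has compact support in $L$. So it extends by the identity to a diffeomorphism of $C$ with $g\Phi=g$. It restricts to $\psi$ on $S^{n-1}$. It is the identity near $N$, because $|y|\geq1$ on $L\cap g^{-1}(1)$.

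Map the mapping torus of $\Phi$ to the annulus $1\leq|z|\leq3$ by
\[ (c,\theta)\mapsto(2-g(c))e^{i\theta}. \]
This is a fold map whose singular set is the single circle traced out by the critical point. Over $|z|=1$ it is the product bundle with fiber $N$, which we extend over the unit disc. We obtain an oriented manifold $E_\psi$ with a fold map to a disc. This map has one loop, and near the boundary it is an $S^{n-1}$-bundle with monodromy $\psi$.

Now start with $\operatorname{id}\times f_S$ on $[0,1]\times S^n$. Over a rectangle $R=[0,1]\times[c_0,c_1]$, where $c_0<c_1$ lie strictly between the critical values, it is the projection $R\times S^{n-1}\to R$. Choose $k$ small discs in the interior of $R$, at different heights, and join each to the right edge of $R$ by a horizontal slit. Remove the part of the cylinder lying over the open discs. Cut along the part over the $l$-th slit and reglue by $\psi_l$. Over the boundary of the $l$-th disc we now have a bundle with monodromy $\psi_l^{\pm1}$, and we fill it with $E_{\psi_l^{\pm1}}$.

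The outgoing boundary is $S^n$, cut along $k$ level spheres of $f_S$ and reglued by the $\psi_l$. With the regluings taken in the appropriate direction, this is $\Sigma_{\psi_1}\#\cdots\#\Sigma_{\psi_k}$. The function $f_S$ induces on it a Morse function with two critical points, and the whole construction is a product near both ends. We have thus built an admissible pair with $k$ loops.
\end{proof}

The next two lemmas express the Milnor--Munkres--Novikov pairing and Milnor's plumbing pairing through elementary twists. For these pairings, and for the product formula in the first lemma, see \cite{bredon}, \cite{abk}, \cite{lawson}.

\begin{lemma}\label{lem.mmn}
Let $2\leq r\leq n/2$ and $s=n-r\geq6$. Let $\gamma\in\pi_{r-1}^s$ lie in the image of $J$, and let $x'\in\pi^s_{s+1}$ be represented by a framed homotopy sphere $\Sigma'$. Then there is an elementary twist $\psi$ such that $\Sigma_\psi$ has a framing representing $\pm\gamma x'$, and $\ord\Sigma_\psi$ divides $\ord\Sigma'$.
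\end{lemma}
\begin{proof}
By Cerf's theorem \cite{cerf}, $\pi_0\Diff_\partial(D^s)\cong\Theta_{s+1}$, and the natural map $\pi_1\Diff_\partial(D^{s-1})\to\pi_0\Diff_\partial(D^s)$ is onto. So $\Sigma'$ is represented by a diffeomorphism of $D^{s-1}\times[1,2]$ that preserves the second coordinate and is the identity near the boundary. Embed this cylinder in $\real^s$ so that the second coordinate becomes the radius. We obtain a compactly supported representative $\phi$ with $|\phi(y)|=|y|$.

As $r-1<s$, we can write $\gamma=J(\alpha)$ with $\alpha:S^{r-1}\to SO(s)$. Let $\iota_0$ be the standard embedding of $S^{r-1}\times\real^s$ in $S^{n-1}$, and put $\iota(u,y)=\iota_0(u,\alpha(u)y)$. Let $\psi$ be the twist defined by $\iota$, $\phi$ and $\rho=1$. A compactly supported isotopy from $\phi^c$ to the identity induces an isotopy from $\psi^c$ to the identity. This proves the claim about orders.

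The sphere $\Sigma_\psi$ arises from $S^n$ by replacing the tube $S^{r-1}\times D^{s+1}$ determined by $\iota$ with $S^{r-1}\times(\Sigma'-\operatorname{int}D^{s+1})$. The bounding framing of $S^n$ restricts on this tube to the product of a framing of the disc and a framing of $S^{r-1}$. By the definition of $J$, the latter represents $\pm\gamma$. Give $S^{r-1}\times\Sigma'$ the corresponding product framing. Attaching $S^{r-1}\times D^{s+1}\times[0,1]$ then yields a framed cobordism from $S^n\sqcup(S^{r-1}\times\Sigma')$ to $\Sigma_\psi$.
\end{proof}

Let $\alpha:\real^{r-1}\to SO(s)$ and $\beta:\real^s\to SO(r-1)$ be compactly supported, where $r+s=n$ and $r,s\geq2$. Put $A(x,y)=(x,\alpha(x)y)$ and $B(x,y)=(\beta(y)x,y)$. The commutator $[A,B]$ is a compactly supported diffeomorphism of $\real^{n-1}$. Its twisted sphere is the value $\sigma_{r-1,s}(\alpha,\beta)$ of the plumbing pairing.

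\begin{lemma}\label{lem.plumb}
Every sphere $\sigma_{r-1,s}(\alpha,\beta)$ is of the form $\Sigma_\psi$ for an elementary twist $\psi$.
\end{lemma}
\begin{proof}
By stereographic projection, regard $A$ and $B$ as diffeomorphisms of $S^{r-1}\times\real^s$, with $\beta$ taking values in $SO(r-1)\subset SO(r)$. Then $\psi=(\iota_0A)B(\iota_0A)^{-1}$, extended by the identity, is an elementary twist. The diffeomorphism $\iota_0B\iota_0^{-1}$ extends over $D^n\cong D^r\times D^s$ by the formula for $B$, so its twisted sphere is standard. Hence $\psi$ and $\iota_0[A,B]\iota_0^{-1}$ have the same twisted sphere.
\end{proof}

\section{Thom Spectra and Adams Filtration}\label{sec.thom}

In this section $p$ is an odd prime, spectra are localized at $p$, and homology has coefficients in $\Fp$ unless stated otherwise. We show that a null-cobordism of a sphere with $p$-torsion in $\coker J$ has cohomology in a low degree divisible by $\delta=2p-2$. We begin with a standard property of infinite loop spaces.

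\begin{lemma}\label{lem.infloop}
Let $f:E'\to E$ be a map of $(m-1)$-connected spectra of finite type, $m\geq2$, which is zero in homology. Then $\Omega^\infty f$ is zero on $H_d$ for $0<d<pm$.
\end{lemma}
\begin{proof}
The Hopf algebra $A_l=H_*(\Omega^\infty\Sigma^lE)$ is bicommutative and is generated in degrees at least $m+l$. In degrees below $T=p(m+l)$, it is therefore free as a graded commutative algebra, and its primitives inject into its indecomposables \cite{mm}.

Consider the bar spectral sequence $\Tor^{A_l}(\Fp,\Fp)\Rightarrow A_{l+1}$. In internal degrees below $T$, its $E^2$-term is generated as an algebra by $\Tor_1$, the indecomposables of $A_l$. These are permanent cycles. The differentials are derivations and raise the internal degree, so no nonzero class in this range is a boundary. Thus homology suspension embeds the indecomposables of $A_l$ of degree below $T$ into the primitives of $A_{l+1}$. Passing to the limit over $l$, we see that the primitives of $A_0$ of degree $d<pm$ inject into $H_d(E)$.

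Now use induction on $d$. If $(\Omega^\infty f)_*$ vanishes in positive degrees below $d$, then its image in degree $d$ consists of primitives. These map to zero in $H_d(E)$, since $f_*=0$. Hence they vanish.
\end{proof}

Let $\ell$ be the connective Adams summand of complex $K$-theory \cite{adamsgen}. Its homotopy is $\intg_{(p)}$ in the nonnegative degrees divisible by $\delta$ and zero otherwise. Its cohomology is generated over the Steenrod algebra by the bottom class. Put $B_l=\Omega^\infty\Sigma^{l\delta}\ell$. Then $B_l$ is the $(l\delta-1)$-connected cover of $B_1$, and there is a splitting $BU_{(p)}\simeq B_1\times B'$, compatible with Adams operations, where $B'$ has no homotopy in degrees divisible by $\delta$.

Let $M_l$ be the Thom spectrum of the $p$-local spherical fibration classified by $B_l\to BU_{(p)}\to BSG_{(p)}$. Let $\overline M_l$ be the cofiber of the inclusion $S^0\to M_l$ of the bottom cell.

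\begin{prop}\label{prop.filtration}
Let $V$ be a compact oriented manifold with boundary $\Sigma\in\Theta_n$. Let $x\in(\pi_n^s)_{(p)}$ be the class of $\Sigma$ with any framing. Suppose that $K\delta<n$ and that $H^{l\delta}(V;\Fp)=0$ for $1\leq l\leq K$. Then:
\begin{enumerate}
\item $x$ maps to zero in $\pi_nM_{K+1}$;
\item $x$ has Adams filtration at least $K+1-\lfloor (n+1)/(p\delta)\rfloor$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $V$ is connected. By means of the framing, the stable normal bundle of $V$ descends to a bundle $\nu$ over $X=V/\Sigma$. The Pontrjagin--Thom construction, applied to $V$, shows that $x$ maps to zero in the homotopy of the Thom spectrum $X^\nu$.

After localization at $p$, the class of $\nu$ is the realification of $\frac12(\nu\otimes\mathbb{C})$. Write the latter as $\zeta_1+\zeta'$ with $\zeta_1\in[X,B_1]$ and $\zeta'\in[X,B']$. Let $g$ be a primitive root modulo $p$. The operation $\Psi^g-1$ multiplies $\pi_{2i}$ by $g^i-1$, so it is a self-equivalence of $B'$. Hence $\zeta'$ lies in its image. By the Adams conjecture \cite{quillen}, the $p$-local spherical fibration of $\zeta'$ is trivial. So $\nu$ and $\zeta_1$ have the same $p$-local spherical fibration.

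The obstructions to lifting $\zeta_1$ to $B_{K+1}$ lie in the groups $H^{l\delta}(X;\intg_{(p)})$, $1\leq l\leq K$. They vanish by hypothesis and the universal coefficient theorem. A lift induces a map $X^\nu\to M_{K+1}$ which is an equivalence on the bottom cell. This proves (1).

For (2), put $l_0=\lfloor(n+1)/(p\delta)\rfloor+1$. There is nothing to prove unless $l_0\leq K+1$. The covering map $\Sigma^{(l+1)\delta}\ell\to\Sigma^{l\delta}\ell$ kills the bottom cohomology class, hence all cohomology. For $l\geq l_0$ we have $n+1<pl\delta$. So Lemma \ref{lem.infloop} and the Thom isomorphism show that $\overline M_{l+1}\to\overline M_l$ is zero in homology through degree $n+1$.

Let $Z_l$ be the $(n+1)$-skeleton of a minimal $p$-local cell structure on $\overline M_l$. Its homology injects into that of $\overline M_l$. By (1) and cellular approximation, $x$ is, up to a unit, a composite
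\[ S^{n+1}\longrightarrow Z_{K+1}\longrightarrow Z_K\longrightarrow\cdots\longrightarrow Z_{l_0}\longrightarrow S^1. \]
The last map is zero in homology for degree reasons. Thus all $K+2-l_0$ maps after the first are zero in homology, which proves (2).
\end{proof}

We combine this with the following theorem of Gonz\'alez \cite[Theorem 5.1]{gonzalez}, in the form recorded in \cite[Appendix B]{bhs1} and \cite[Section 6]{bhs2}. Let $p\geq5$ and $n>0$. Let $v$ be the $p$-adic valuation of $n+2$ if $\delta$ divides $n+2$, and let $v=0$ otherwise. Then a nonzero element of $(\pi_n^s)_{(p)}$ that maps to zero in the $K(1)$-local sphere has Adams filtration at most
\[ \Gamma=\frac{(2p-1)\,n}{\delta\,(p^2-p-1)}+3+v. \]

\begin{thm}\label{thm.degree}
Let $p\geq19$ be a prime dividing the order of $[\Sigma]\in\coker J_n$. Then every compact oriented manifold $V$ with $\partial V=\Sigma$ has $H^d(V;\Fp)\neq0$ for some positive multiple $d$ of $2p-2$ with $d\leq9n/p$.
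\end{thm}
\begin{proof}
The $p$-component of the image of $J$ maps isomorphically onto $\pi_n$ of the $K(1)$-local sphere. We can therefore frame $\Sigma$ so that its class $x\in(\pi_n^s)_{(p)}$ maps to zero there. By hypothesis $x\neq0$, so $x$ has filtration at most $\Gamma$.

Put $K=\lfloor\Gamma\rfloor+\lfloor(n+1)/(p\delta)\rfloor$. The first $p$-torsion in $\coker J$ occurs in degree $p\delta-2$ \cite{toda}, so $\delta\leq(n+2)/p$. If $v>0$, then $p^v\delta$ divides $n+2$, so $v\delta\leq p^{v-1}\delta\leq(n+2)/p$. Moreover, $(2p-1)/(p^2-p-1)<3/p$. Hence
\[ K\delta\leq\frac{3n+3(n+2)+(n+2)+(n+1)}{p}\leq\frac{9n}{p}<n. \]
If $H^{l\delta}(V;\Fp)$ vanished for all $1\leq l\leq K$, then by Proposition \ref{prop.filtration} the filtration of $x$ would be at least $\lfloor\Gamma\rfloor+1$. This is a contradiction.
\end{proof}

\section{Primes Sharing a Stem}\label{sec.primes}

At the prime $p$, the element $\alpha_1$ has degree $2p-3$ and $\beta_j$ has degree $2j(p^2-1)-2p$. Writing $a=i+j$, we find that $\alpha_1\beta_1^i\beta_j$ has degree
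\begin{equation}\label{equ.stem}
n=2a(p^2-1)-2ip-3.
\end{equation}
We need integers $n$ that have this form for many primes at once.

A finite family of linear forms with integer coefficients is \emph{admissible} if no prime divides the product of the forms at every integer. The Maynard--Tao theorem states that for every $k$ there is a $\kappa\geq2$ with the following property. Given an admissible family of $\kappa$ pairwise non-proportional linear forms with positive leading coefficients, there are infinitely many positive integers at which at least $k$ of the forms take prime values. See \cite{maynard}, and \cite{granville}, \cite{bft} for this formulation.

\begin{prop}\label{prop.primes}
For every $k\geq1$ there are infinitely many $n$ for which there exist distinct primes $p_1,\dots,p_k\geq19$ such that:
\begin{enumerate}
\item[(a)] for each $p=p_l$, equation (\ref{equ.stem}) holds with integers $0\leq i<a<p/2$;
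\item[(b)] $\lcm(2p_l-2,\,2p_{l'}-2)>9n/p_l$ whenever $l\neq l'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\kappa$ be as above, and let $s,t$ range over the $\kappa$ integers in $[10\kappa,11\kappa)$. Put
\[ w_s=1+sN,\qquad g_s=(w_s^2+1)/2, \]
where $N$ is a positive multiple of $4$. We claim that $N$ can be chosen so that
\begin{equation}\label{equ.coprime}
\gcd(w_s,w_t)=1,\qquad\gcd(w_s^2+c,\,g_t)=1\qquad(s\neq t,\ c=0,1,2).
\end{equation}
As polynomials in $N$, the expressions $w_s$ and $w_s^2+c$ have only roots of real part $-1/s$. So for $s\neq t$, the resultants of $w_s$ with $w_t$, and of $w_s^2+c$ with $w_t^2+1$, are nonzero integers. Take $N$ divisible by all of them. A prime violating (\ref{equ.coprime}) would then divide $N$. This is impossible, since $w_t\equiv g_t\equiv1\pmod N$.

The numbers $4$, $w_s^2$, $g_s^2$ are now pairwise coprime; let $M$ be their product. The integers $u$ satisfying
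\[ u\equiv-1\pmod4,\qquad u\equiv w_s-1\pmod{w_s^2},\qquad w_s^2u\equiv-1\pmod{g_s^2} \]
for all $s$ form a progression $u=u_0+Mz$. Define
\[ P_s=\frac{(w_s^2+1)u+1}{w_s}=w_su+\frac{u+1}{w_s}. \]
These are pairwise non-proportional linear forms in $z$, with integer coefficients and positive leading coefficients. To check admissibility, let $\varpi$ be a prime. There are four cases.
\begin{itemize}
\item If $\varpi\nmid M$, choose $z$ with $\varpi\mid u$. Then $w_sP_s\equiv1\pmod\varpi$ for all $s$.
\item If $\varpi=2$, then all $w_sP_s$ are odd.
\item If $\varpi\mid w_t$, then $P_t\equiv1$ and $u\equiv-1\pmod\varpi$. For $s\neq t$ we get $w_sP_s\equiv-w_s^2\not\equiv0$.
\item If $\varpi\mid g_t$, then $w_t^2\equiv-1$ and $u\equiv1\pmod\varpi$, so $w_sP_s\equiv w_s^2+2$. This is $1$ for $s=t$, and nonzero for $s\neq t$ by (\ref{equ.coprime}).
\end{itemize}
Hence there are arbitrarily large $z$ for which $k$ of the $P_s$ are prime. For large $z$ they are distinct and at least $19$. We take them as $p_1,\dots,p_k$ and put $n=2u^3-3$.

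To prove (a), let $p=P_s$ be prime and write $w=w_s$. Then $wp-1=(w^2+1)u$ and $w^3p+1=(w^2+1)(w^2u+1)$. By our congruences, $(w^2+1)^2=4g_s^2$ divides $w^2u+1$. So the first of the numbers
\[ a=\frac{w^3p+1}{(w^2+1)^3},\qquad i=\frac{(3w^2+1)p-w^3-3w}{(w^2+1)^3} \]
is an integer. Dividing the identity
\[ (wp-1)^3=(w^3p+1)(p^2-1)-\big((3w^2+1)p-w^3-3w\big)\,p \]
by $(w^2+1)^3$ gives $u^3=a(p^2-1)-ip$, which is (\ref{equ.stem}). In particular, $ip$ is an integer. Since $p$ is prime to $w^2+1$, so that it is prime to the denominator of $i$, the number $i$ is an integer as well. The inequalities $0\leq i<a<p/2$ hold for large $z$, because $0<3w^2+1<w^3<(w^2+1)^3/2$.

To prove (b), write $w=w_s$ and $w'=w_t$, where $s\neq t$. Eliminating $u$ gives
\[ (w'^2+1)\,w\,(P_s-1)-(w^2+1)\,w'\,(P_t-1)=(w'-w)(1+w+w'-ww'). \]
The right hand side is nonzero, and its absolute value is less than $\kappa Nww'$. This bounds $\gcd(P_s-1,P_t-1)$. For large $z$ we have $P_s-1>wu$ and $P_t-1>w'u$. As $w>10\kappa N$, it follows that
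\[ \lcm(2P_s-2,\,2P_t-2)>\frac{2u^2}{\kappa N}>\frac{18u^2}{w}>\frac{9n}{P_s}. \qedhere \]
\end{proof}

\section{Exotic Spheres}\label{sec.exotic}

We now assemble the upper and lower bounds. We use Toda's theorem that $\alpha_1\beta_1^i\beta_j$ is nonzero, of order $p$, whenever $i\geq0$, $j\geq1$ and $i+j\leq p-2$; see \cite{toda} or \cite[Section 4.4]{ravenel}. These elements were used to construct exotic spheres by bilinear pairings in \cite{abk}.

\begin{lemma}\label{lem.block}
Let $p\geq19$ be prime, and suppose that (\ref{equ.stem}) holds with integers $0\leq i<a<p/2$. Then there is an elementary twist $\psi$ such that $\Sigma_\psi\in\Theta_n$ and $[\Sigma_\psi]\in\coker J_n$ both have order $p$.
\end{lemma}
\begin{proof}
Put $j=a-i$. The element $x'=\beta_1^i\beta_j$ has order $p$ and even degree. Its Kervaire invariant vanishes because its order is odd, so it is represented by a framed homotopy sphere $\Sigma'$ \cite{km}. In even dimensions $\Theta$ injects into $\coker J$, so $\ord\Sigma'$ divides $p$.

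Apply Lemma \ref{lem.mmn} with $r=\delta$ and $\gamma=\alpha_1$; its dimension conditions hold since $n\geq2p^2-5$. We obtain an elementary twist $\psi$ such that $\ord\Sigma_\psi$ divides $p$ and $\Sigma_\psi$ represents $\pm\alpha_1\beta_1^i\beta_j\neq0$. The image of $J$ has $p$-torsion only in degrees congruent to $-1$ modulo $\delta$ \cite{adamsj}. But $n+1\equiv-2(i+1)\not\equiv0\pmod\delta$. Hence $[\Sigma_\psi]\neq0$.
\end{proof}

\begin{thm}\label{thm.main}
For every $k\geq1$ there are infinitely many $n$ such that $\Theta_n$ contains a cyclic subgroup $G$, of order a product of $k$ distinct primes, with the following property. If the order of $\Sigma\in G$ has exactly $m$ prime factors, then $\agg(\Sigma)=m$, that is,
\[ \Agg(\Sigma)=q^m\,\Agg(S^n). \]
\end{thm}
\begin{proof}
Choose $n$ and $p_1,\dots,p_k$ by Proposition \ref{prop.primes}. Let $\psi_l$ be the elementary twist that Lemma \ref{lem.block} provides for $p_l$. The spheres $\Sigma_{\psi_l}$ generate a cyclic group $G$ of order $p_1\cdots p_k$, which injects into $\coker J_n$.

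Let $\Sigma\in G$ have order $\prod_{l\in I}p_l$, where $I$ has $m$ elements. Then $\Sigma$ is the connected sum of the twisted spheres of suitable powers of the $\psi_l$, $l\in I$. These powers are elementary twists, so $\agg(\Sigma)\leq m$ by Proposition \ref{prop.upper}.

Conversely, let $V$ be compact and oriented with $\partial V=\Sigma$. For each $l\in I$, Theorem \ref{thm.degree} gives a positive multiple $d_l$ of $2p_l-2$ such that
\[ H^{d_l}(V;\mathbb{F}_{p_l})\neq0,\qquad d_l\leq9n/p_l<n/2. \]
If $d_l=d_{l'}$ for some $l\neq l'$, then $d_l$ is a common multiple of $2p_l-2$ and $2p_{l'}-2$, contrary to Proposition \ref{prop.primes}(b). So the $d_l$ are $m$ distinct even degrees, and $\agg(\Sigma)\geq m$ by Corollary \ref{cor.lower}. The formula for $\Agg(\Sigma)$ follows from Proposition \ref{prop.shape}.
\end{proof}

\begin{cor}\label{cor.range}
The set of values of the aggregate invariant on homotopy spheres of dimension at least $5$ is exactly
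\[ \{\,(y_1+y_3)\otimes q^m(1+q+q^2+\cdots)\mid m\in\nat\,\}. \]
For every $k$, the values with $m=0,1,\dots,k$ are attained simultaneously in infinitely many dimensions.
\end{cor}
\begin{proof}
By Proposition \ref{prop.shape}, no other values occur. The group $G$ of Theorem \ref{thm.main} has elements of order $p_1\cdots p_m$ for each $m\leq k$.
\end{proof}

The second half of the proof of Theorem \ref{thm.main}, applied to a generator of $G$, also establishes:

\begin{cor}\label{cor.width}
For every $k$ there is a homotopy sphere $\Sigma^n$ such that every compact oriented manifold with boundary $\Sigma$ has nonzero cohomology, with suitable prime field coefficients, in at least $k$ different positive degrees below $n/2$. In particular, every handle decomposition of such a manifold uses at least $k$ different positive indices below $n/2$.
\end{cor}

The dimensions furnished by Proposition \ref{prop.primes} are very large. We close with a low dimension in which the same mechanism operates, with the primes $2$ and $3$, and determines the invariant completely.

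\begin{thm}\label{thm.ten}
On $\Theta_{10}\cong\intg/6$, the loop number is $1$ for the spheres of order $2$ and $3$, and it is $2$ for the spheres of order $6$.
\end{thm}
\begin{proof}
We have $\Theta_{10}\cong\pi_{10}^s$. This group is generated by $\eta\mu$, of order $2$, and $\beta_1$, of order $3$, where $\mu\in\pi_9^s$ is Adams' element \cite{adamsj}. Every element of $\pi_9^s$ is represented by a framed homotopy sphere \cite{km}. So Lemma \ref{lem.mmn}, with $r=2$ and $\gamma=\eta$, realizes $\eta\mu$ by an elementary twist. By a theorem of Frank \cite{frank}, the spheres of order $3$ are values of the plumbing pairing $\sigma_{3,6}$. By Lemma \ref{lem.plumb}, they too are realized by elementary twists. Proposition \ref{prop.upper} now gives the upper bounds.

For the lower bounds, let $V$ be compact and oriented with $\partial V=\Sigma$. If $\Sigma$ has even order, then its image in $KO_{10}$ is nonzero \cite{adamsj}, so $\Sigma$ does not bound a spin manifold. Hence $w_2(V)\neq0$ and $H^2(V;\mathbb{F}_2)\neq0$.

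Suppose that $3$ divides $\ord\Sigma$ and that $H^4(V;\mathbb{F}_3)=0$. By Proposition \ref{prop.filtration}(1), with $p=3$ and $K=1$, the element $\beta_1$ maps to zero in $\pi_{10}M_2$. It therefore comes from $\pi_{11}\overline M_2$. Through degree $11$, the space $B_2$ has the mod $3$ homology of $K(\intg,8)$, which is that of $S^8$. So the $11$-skeleton of $\overline M_2$ is $S^8$, and $\beta_1$ is a product of $3$-primary elements of the stems $3$ and $7$. These groups are generated by $\alpha_1$ and $\alpha_2$, and $\alpha_1\alpha_2=0$ \cite{toda}. This contradiction shows that $H^4(V;\mathbb{F}_3)\neq0$.

Corollary \ref{cor.lower}, applied with the degrees $2$ and $4$, completes the proof.
\end{proof}

\end{document}
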